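# Minimax estimation of the tail index of a graphex process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naulet, Roy, Sharma and Veitch bounded the risk of a subsampling estimator of the tail index σ of a graphex process, under a restriction on common neighbours. We remove the logarithmic loss from their bound and, for σ < 1, remove the restriction. We then determine the minimax risk up to constant factors under a second-order tail condition. There are four regimes, and the optimal rate is strictly faster than the known bound in each. For graphons of approximately rank one, which include all the power-law examples of that paper, an estimator without tuning parameters improves the mean squared error in those examples from $t^{-2\sigma}$ to the minimax rate $t^{-1-\sigma}$.

## 1. Setting and previous results

A *graphon* is a symmetric measurable function $W:\mathbb R_+^2\to[0,1]$ with $0<\|W\|_1<\infty$. Let Π be a Poisson process on $\mathbb R_+$ with intensity $t\,dx$. Join distinct points $x,y$ independently with probability $W(x,y)$, and delete isolated points. We observe the resulting unlabelled graph $G_t$. The size $t$ is unknown.

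Write $d_v$ for the degree of a vertex $v$, put $W_x=W(x,\cdot)$, and define
$$\mu(x)=\int W_x,\qquad \nu(x,y)=\int W_xW_y,\qquad F(z)=\mathrm{Leb}\{\mu>z\},\qquad \Phi(s)=\int(1-e^{-s\mu}).$$
The graphon has *tail index* $\sigma\in[0,1]$ if
$$F(z)\sim z^{-\sigma}\ell(1/z)\quad(z\to0),\qquad \ell\text{ slowly varying}.\tag{RV}$$
In that case Φ is regularly varying with index σ [1, 2]. Hence, for fixed $p$,
$$\Gamma_{p,t}:=\left|\frac{\Phi(pt)}{p^\sigma\Phi(t)}-1\right|\longrightarrow0 .$$

The common-neighbour condition is
$$\nu(x,y)\le K\mu(x)^\eta\mu(y)^\eta.\tag{N$_\eta$}$$
By Cauchy–Schwarz it is equivalent to $\|W_x\|_2^2\le K\mu(x)^{2\eta}$. In particular, **every graphon satisfies it with $\eta=1/2$ and $K=1$.**

Let $N_p=p\sum_v(1-(1-p)^{d_v})$. Naulet, Roy, Sharma and Veitch [1] use the estimator $\hat\sigma_p=\log(N_1/N_p)/\log(1/p)-1$, set to 0 if $N_p<1$.

**Known theorem** [1, Theorem 1]. *Assume (RV) and (N$_\eta$), with $\eta>\max(1/2,\sigma)$ if $\sigma<1$ and $\eta=1$ if $\sigma=1$. For fixed $p\in(0,1)$,*
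$$\mathbb E(\hat\sigma_p-\sigma)^2\le\frac{\Gamma_{p,t}^2}{\log^2p}+C\log^2t\,\max\Big\{\frac1{t^{1+\sigma}\ell(t)},\,t^{1-2\eta}\Big\}.\tag{1}$$

To my knowledge, (1) is still the best nonparametric bound, and no minimax lower bound is known. The closest other results are these.

- Caron, Panero and Rousseau [2] prove strong consistency of a simpler estimator under essentially the same restriction on ν.
- Naulet, Rousseau and Caron [3] obtain error $O_P(t^{-(1+\sigma)/2})$ for a likelihood estimator in the correctly specified, parametric Caron–Fox multigraph model.
- Xu, Zeng, Paisley and Zhao [4] bound the fluctuations of vertex and edge counts and the regular-variation remainder. They study the error in σ itself empirically.
- For $n$ i.i.d. observations, optimal rates for tail indices go back to Hall and Welsh [5]. For species sampling, Favaro and Naulet [6] give rates that are optimal up to logarithms.

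## 2. Results

For $f:\mathbb Z_+\to\mathbb R$ and $0<p\le1$, put $f_p(d)=\mathbb Ef(\mathrm{Bin}(d,p))$. When $f(0)=0$, define
$$T_f(p)=\sum_v f_p(d_v),\qquad \hat\sigma_f(p,q)=\frac{\log\big(T_f(q)/T_f(p)\big)}{\log(q/p)}\quad(0<p<q\le1).$$
We always project $\hat\sigma_f$ onto $[0,1]$, and set it to 0 unless both statistics are positive. The estimator of [1] corresponds to $f=\mathbf 1\{d\ge1\}$.

Put
$$V(s,t)=\frac1{t\Phi(s)}+\frac{s^{2-2\eta}}t .$$
Since $\Phi(t)\ge(1-e^{-1})F(1/t)$, the quantity $V(t,t)$ is at most a constant times the maximum in (1).

**Theorem 1.**

(a) *Under the hypotheses of (1), as $t\to\infty$,*
$$\big(\mathbb E(\hat\sigma_p-\sigma)^2\big)^{1/2}\le(1+o(1))\frac{\Gamma_{p,t}}{\log(1/p)}+C\,V(t,t)^{1/2}.$$

(b) *Assume (RV) with $\sigma<1$, and (N$_\eta$) with any $\eta\ge1/2$. Let $f(d)=(1-2^{1-d})_+$. There are constants $C,s_0$ such that, whenever $q\le1$ and $s=qt\ge s_0$,*
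$$\mathbb E\big(\hat\sigma_f(q/2,q)-\sigma\big)^2\le C\big(\Gamma_{1/2,s}^2+\Gamma_{1/2,s/2}^2+V(s,t)\big).$$
*In particular, if $q\to0$ and $qt\to\infty$, this estimator is consistent with no assumption on ν.*

For the minimax results, fix $0<\sigma_-<\sigma_+<1$, $\beta>0$ and $K\ge1$. We use a second-order condition in the style of [5]. It requires $\|W\|_1\le K$ and, for some $\sigma\in[\sigma_-,\sigma_+]$, $L\in[1/K,K]$ and $|B|\le K$,
$$|F(z)-Lz^{-\sigma}-B|\le Kz^{\beta-\sigma}\qquad(0<z<1).\tag{H$_\beta$}$$
Let $\mathcal W(\beta,\eta)$ be the class of graphons satisfying (H$_\beta$) and (N$_\eta$). For a class $\mathcal C$, let
$$R_t(\mathcal C)=\inf_{\hat\sigma}\sup_{W\in\mathcal C}\mathbb E_W\big(\hat\sigma(G_t)-\sigma(W)\big)^2 .$$

**Theorem 2.** *Let $1/2\le\eta\le1$ and let $K$ be sufficiently large. As $t\to\infty$,*
$$R_t(\mathcal W(\beta,\eta))\asymp\begin{cases}
(t\log t)^{-2\beta}, & \beta<\eta-\frac12,\\[2pt]
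t^{-\beta/(\beta+1-\eta)}, & \beta\ge\eta-\frac12,\ \eta<1,\\[2pt]
t^{-1}(\log\log t)^{-2}, & \beta=\frac12,\ \eta=1,\\[2pt]
t^{-1}(\log t)^{-2}, & \beta>\frac12,\ \eta=1.
\end{cases}$$

Even when $B=0$, the bound (1) gives only $t^{-2\beta}+t^{1-2\eta}\log^2t$, and only for $\eta>\max(1/2,\sigma)$. Theorem 2 is strictly faster in every regime, and polynomially faster when $\eta<1$ and $\beta>\eta-1/2$. With no assumption on ν, the minimax rate is $t^{-2\beta/(2\beta+1)}$.

Faster rates are possible when low-degree vertices choose their neighbours in roughly the same way. Let $\mathcal R(\beta)$ be the class of graphons satisfying (H$_\beta$) for which there is $h\ge0$ with $\|h\|_2\le K$ and
$$\|W_x-\mu(x)h\|_2\le K\mu(x)^{1+\sigma/2}\quad\text{for all }x.\tag{R}$$

**Theorem 3.** *Let $\hat\sigma^\dagger=\hat\sigma_f(1/2,1)$ with $f=\mathbf 1\{d=2\}$. Before projection,*
$$\hat\sigma^\dagger=\log_2\frac{\#\{v:d_v=2\}}{\sum_v\binom{d_v}2 2^{-d_v}}.$$
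*Then $\mathbb E(\hat\sigma^\dagger-\sigma)^2\le C(t^{-2\beta}+t^{-1-\sigma})$ uniformly on $\mathcal R(\beta)$. Moreover, for sufficiently large $K$,*
$$R_t(\mathcal R(\beta))\asymp\begin{cases}(t\log t)^{-2\beta},&2\beta<1+\sigma_-,\\ t^{-1-\sigma_-},&2\beta\ge1+\sigma_-.\end{cases}$$

In Theorems 2 and 3, the upper bounds are attained by estimators that do not use $t$. The lower bounds hold even if $t$ is known and $B=0$.

**Corollary 4.** *In the three power-law examples of [1] (separable, non-separable and generalized gamma, with $0<\sigma<1$), we have $\mathbb E(\hat\sigma^\dagger-\sigma)^2=O(t^{-1-\sigma})$.*

In these examples the bias term of (1) alone has order $t^{-2\sigma}$. The new rate equals the parametric rate of [3], without a parametric model.

**Scope.** The estimators attaining the minimax rates may use $\beta$, $\eta$ and $\sigma_-$. I do not address adaptation to these parameters, or the minimax rate of $\mathcal W(\beta,\eta)$ for $\eta>1$.

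## 3. Fluctuations of degree statistics

Write $\Delta f(d)=f(d+1)-f(d)$ and $g(\lambda)=\mathbb Ef(\mathrm{Poi}(\lambda))$. Then $g'(\lambda)=\mathbb E\Delta f(\mathrm{Poi}(\lambda))$.

For $\kappa\in L^1\cap L^2$, let $I(\kappa)=\sum_{x\in\Pi}\kappa(x)-t\int\kappa$. Then $\mathbb EI(\kappa)^2=t\|\kappa\|_2^2$, and $I$ extends to $L^2$ by continuity.

**Lemma 5.** *Assume (N$_\eta$) with $\eta\ge1/2$. Let $f(0)=0$ and $|\Delta f(d)|\le M2^{-d}$, and put $s=pt$. Suppose that either $f(1)=0$, or $f\ge0$ and $\int\mu^\eta|g'(s\mu)|<\infty$. Define*
$$\kappa=s\int g'(s\mu(x))\,W_x\,dx .$$
*Then $T=T_f(p)$ has mean $t\int g(s\mu)$, and*
$$\mathbb E\big(T-\mathbb ET-I(\kappa)\big)^2\le CM^2\big(t\Phi(s)+s^{4-4\eta}\Phi(s)^2\big),\tag{2}$$
$$\|\kappa\|_2\le\sqrt K\,s\int\mu^\eta|g'(s\mu)|,\tag{3}$$
*where $C$ depends only on $K$ and η.*

*Proof.* Inequality (3) is Minkowski's integral inequality.

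We have $|f|\le2M$ and $|g'(\lambda)|\le Me^{-\lambda/2}$. If $f(1)=0$, then $|g'(\lambda)|\le M(e^{-\lambda/2}-e^{-\lambda})$, so the integral in (3) is finite in both cases. We repeatedly use
$$\int(s\mu)^je^{-cs\mu}\le C_{j,c}\,\Phi(s)\qquad(j\ge1,\ c>0).$$
For example, it gives $\|\kappa\|_1\le CM\Phi(s)$.

Let $D_x$ be the number of neighbours in Π of an added point $x$. The pair $(D_x,D_y)$ is bivariate Poisson: its means are $t\mu(x)$ and $t\mu(y)$, and its common Poisson component has mean $t\nu(x,y)$. Also,
$$\mathrm{Bin}(D_x,p)\sim\mathrm{Poi}(s\mu(x)),\qquad \Delta f_p=p(\Delta f)_p .$$
Let ξ be an independent Bernoulli$(W(x,y))$ variable. The multivariate Mecke formula [7, Chapter 4] gives the stated mean and
$$\mathbb ET^2=t\int\mathbb Ef_p(D_x)^2dx+t^2\iint\mathbb E\big[f_p(D_x+\xi)f_p(D_y+\xi)\big]dx\,dy.\tag{4}$$
For $f\ge0$ this needs no integrability assumption, and the estimates below show that it is finite. For signed $f$ with $f(1)=0$, we have $|f_p(d)|\le2M\mathbf 1\{d\ge2\}$. The nonnegative case, applied to $\mathbf 1\{d\ge2\}$ with $p=1$, then supplies absolute integrability.

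*Diagonal term.* By Jensen's inequality, the first term of (4) is at most $4M^2t\Phi(s)$.

*The edge $xy$.* Removing ξ changes the second integrand by at most
$$2MW(x,y)\big(\mathbb E|\Delta f_p(D_x)|+\mathbb E|\Delta f_p(D_y)|\big)\le2M^2pW(x,y)\big(e^{-s\mu(x)/2}+e^{-s\mu(y)/2}\big).$$
The resulting change in (4) is at most $4M^2t\int s\mu e^{-s\mu/2}\le CM^2t\Phi(s)$.

*Common neighbours.* For $0\le u\le t\nu(x,y)$, let $(X,Y)$ be bivariate Poisson with the same marginals as $(D_x,D_y)$ and common component of mean $u$. Put $J(u)=\mathbb E[f_p(X)f_p(Y)]$. Differentiating in the means of the three independent components gives
$$J^{(i)}(u)=\mathbb E[\Delta^if_p(X)\,\Delta^if_p(Y)].$$
At $u=0$ the coordinates are independent, so
$$J(0)=g(s\mu(x))g(s\mu(y)),\qquad J'(0)=p^2g'(s\mu(x))g'(s\mu(y)).$$
Since $|\Delta^2f(d)|\le2M2^{-d}$, the Cauchy–Schwarz and Jensen inequalities give
$$|J''(u)|\le4M^2p^4e^{-3s(\mu(x)+\mu(y))/8}.$$

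Apply Taylor's formula at $u=t\nu(x,y)$ and integrate against $t^2dx\,dy$. The constant term gives $(\mathbb ET)^2$, and the linear term gives $t\|\kappa\|_2^2$. The remainder is at most
$$2M^2K^2\Big(s^2\int\mu^{2\eta}e^{-3s\mu/8}\Big)^2\le CM^2s^{4-4\eta}\Phi(s)^2,$$
because $2\eta\ge1$. Thus $\operatorname{Var}T-t\|\kappa\|_2^2$ is at most the right side of (2).

Finally, $\mathbb Ef_p(D_x+\xi)=g(s\mu(x))+pW(x,y)g'(s\mu(x))$. Another application of Mecke's formula therefore gives
$$\operatorname{Cov}(T,I(\kappa))=t\|\kappa\|_2^2+t\int\kappa\,g(s\mu).$$
The last term has absolute value at most $2Mt\|\kappa\|_1\le CM^2t\Phi(s)$. Expanding the square proves (2). ∎

To pass from statistics to estimators, suppose the means are positive and put
$$Z_p=\frac{T_f(p)}{\mathbb ET_f(p)}-1,\qquad b=\log\frac{\mathbb ET_f(q)}{\mathbb ET_f(p)}-\sigma\log\frac qp,\qquad \mathcal E=\{Z_p,Z_q\ge-\tfrac12\}.$$
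The function $\log(1+z)$ is 2-Lipschitz on $[-1/2,\infty)$. Together with Chebyshev's inequality, this gives
$$|\hat\sigma_f(p,q)-\sigma|\le\frac{|b|+2|Z_q-Z_p|}{\log(q/p)}\ \text{ on }\mathcal E,\qquad \mathbb P(\mathcal E^c)\le4\big(\mathbb EZ_p^2+\mathbb EZ_q^2\big).\tag{5}$$

### Proof of Theorem 1

Suppose that, for large $s$,
$$\int g(s\mu)\ge c\,\Phi(s),\qquad\int(s\mu)^\eta|g'(s\mu)|\le C\Phi(s).\tag{6}$$
Since $s^{2-2\eta}/t\le1$ for $1\le s\le t$, Lemma 5 then gives $\mathbb EZ_{s/t}^2\le CV(s,t)$.

(a) Take $f=\mathbf 1\{d\ge1\}$, so $g(\lambda)=1-e^{-\lambda}$. The first part of (6) is immediate, and so is the second if $\eta\ge1$. If $\sigma<\eta<1$, Karamata's theorem gives
$$\int\min\{1,(s\mu)^\eta\}=\eta s^\eta\int_0^{1/s}z^{\eta-1}F(z)\,dz\sim\frac{\eta\,F(1/s)}{\eta-\sigma}\le C\Phi(s),$$
which proves (6).

Here $q=1$ and $|b|=(1+o(1))\Gamma_{p,t}$. Because $p\le1-(1-p)^d\le1$ for $d\ge1$, the estimator $\hat\sigma_p$ always lies in $[0,1]$. On $\mathcal E$ we have $N_p\ge pt\Phi(pt)/2\ge1$ for large $t$, so $\hat\sigma_p=\hat\sigma_f(p,1)$ there. Now apply (5), using $V(pt,t)\asymp V(t,t)$.

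(b) Here $g(\lambda)=(1-e^{-\lambda/2})^2$. Thus $\lambda^\eta g'(\lambda)\le C\min(1,\lambda)$, and
$$\int g(s\mu)=2\Phi(s/2)-\Phi(s)=\Phi(s)\big(2^{1-\sigma}-1+O(\Gamma_{1/2,s})\big).$$
This proves (6) and $|b|\le C(\Gamma_{1/2,s}+\Gamma_{1/2,s/2})$. Apply (5).

For consistency take $\eta=1/2$, so that $V(qt,t)=1/(t\Phi(qt))+q$. ∎

## 4. Upper bounds in Theorems 2 and 3

In this section (H$_\beta$) holds, $t$ is large, and constants are uniform over the class. Condition (H$_\beta$) and Markov's inequality give $F(z)\le3Kz^{-\sigma}$ for all $z>0$. Hence $\Phi(s)\le Cs^\sigma$.

### 4.1 Weights that resolve the scale $1/(t\log t)$

A fixed degree count mainly reflects latent points with $\mu\asymp1/t$. Signed weights can reach a scale that is smaller by a logarithmic factor. This idea is inspired by the smoothed Good–Toulmin estimator of Orlitsky, Suresh and Wu [8].

Put $m=\lceil\beta\rceil+5$ and $A=2e^{2m+2}$.

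**Lemma 6.** *For every $r\ge1$ there is $f=f^{[r]}$ with $f(0)=f(1)=0$ and $|\Delta f(d)|\le2e^{Ar}2^{-d}$ such that $g(\lambda)=Q(r\lambda)$. Here $Q=Q_r\ge0$ satisfies, uniformly in $r$,*
$$Q(u)\ge cu^2\quad(0\le u\le1),\qquad|Q^{(i)}(u)|\le Cu^{2-i}(1+u)^{i-m}\quad(u\ge0,\ i=0,1,2).$$
*One may take $f^{[1]}=\mathbf 1\{d=2\}$.*

*Proof.* For $\mathbf 1\{d=2\}$ we have $Q(u)=u^2e^{-u}/2$, and the claims are clear.

For $r>1$, define the entire functions $j(u)=\sin(\sqrt u)/\sqrt u$ and $k(u)=u^2j(u)^{2m}$. Set $f(d)=r^dk^{(d)}(0)$. Then $g(\lambda)=e^{-\lambda}k(r\lambda)$, so $Q(u)=e^{-u/r}k(u)$. The bounds on $Q$ follow because $j,j',j''=O((1+u)^{-1/2})$ on $\mathbb R_+$ and $j\ge\sin1$ on $[0,1]$.

For complex $u$ we have $|k(u)|\le|u|^2e^{2m\sqrt{|u|}}$. For $d\ge1$, Cauchy's estimate on the circle $|u|=d^2$ gives
$$|k^{(d)}(0)|\le\frac{d!\,d^4e^{2md}}{d^{2d}}\le\frac{e^{(2m+2)d}}{d!}.$$
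Therefore $2^d|f(d)|\le(Ar)^d/d!\le e^{Ar}$. ∎

We next compute means. Let $H\in C^1[0,\infty)$ satisfy $H(0)=H(\infty)=0$ and $|H'(u)|\le Cu(1+u)^{-\beta-3}$. For $S\ge1$,
$$\int H(S\mu)=\int_0^\infty H'(u)F(u/S)\,du=Lc_HS^\sigma+O(S^{\sigma-\beta}),\tag{7}$$
where
$$c_H=\int_0^\infty H'(u)u^{-\sigma}du=\sigma\int_0^\infty H(u)u^{-1-\sigma}du .$$
To verify (7), write $F(z)=Lz^{-\sigma}+B+e(z)$. The constant $B$ contributes nothing, because $\int H'=0$. By (H$_\beta$), the contribution of $e$ from $u<S$ is $O(S^{\sigma-\beta})$. For $z\ge1$ we have $|e(z)|\le3K$, so the contribution from $u\ge S$ is $O(S^{-\beta-1})$.

Both $Q$ and $uQ'(u)$ satisfy the conditions on $H$. Moreover,
$$c_Q\ge c>0,\qquad c_{uQ'}=\sigma c_Q.\tag{8}$$

Take $f=f^{[r]}$, $s=pt$ and $S=rs$. By (7) and (8),
$$\mathbb ET_f(p)=tLc_QS^\sigma\big(1+O(S^{-\beta})\big).\tag{9}$$
The function in Lemma 5 is $\kappa=S\int Q'(S\mu(x))W_x\,dx$. By (3), $\|\kappa\|_2\le CS^{1-\eta}\Phi(S)$. Thus, for large $s$,
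$$\mathbb EZ_p^2\le C\left[\frac{S^{2-2\eta}}t+e^{2Ar}\Big(\frac1{ts^\sigma}+\frac{s^{4-4\eta}}{t^2}\Big)\right].\tag{10}$$
The large factor $e^{2Ar}$ does not multiply the first term. This matters when $(\beta,\eta)=(1/2,1)$.

### 4.2 A size proxy and a pilot estimator

Let $U_k=\#\{v:d_v\ge k\}$ for real $k\ge1$. Let $k_*$ be the largest integer $k$ with $U_k\ge k$, taking $k_*=1$ for the empty graph. Let $\hat t$ be the largest power of two not exceeding $k_*$.

**Lemma 7.** *With probability $1-O(t^{-3})$ we have $ct\le\hat t\le Ct$. For deterministic $\tau\asymp t$, the pilot estimator*
$$\tilde\sigma=\frac4{\log\tau}\log\frac{U_{\tau^{1/4}}}{U_{\tau^{1/2}}}$$
*satisfies $|\tilde\sigma-\sigma|\le12/\log\tau$ with probability $1-O(t^{-3})$.*

*Proof.* Let $X(z)\sim\mathrm{Poi}(tF(z))$ count the points of Π with $\mu>z$. For $k\ge1$, Chernoff's bounds give
$$\mathbb P(\mathrm{Poi}(\lambda)<k)\le e^{-k/4}\quad(\lambda>2k),$$
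$$\mathbb P(\mathrm{Poi}(\lambda)\ge k)\le(e\lambda/k)^k\le e^2\lambda e^{-k}\quad(\lambda\le k/8).$$
Sum these bounds over the points of Π with Mecke's formula, using $\int\mu\le K$ and $F(z)\le K/z$. Outside an event of probability $Ct^2e^{-k/4}$, we obtain
$$X(2k/t)\le U_k\le X(k/(8t)).\tag{11}$$

Uniformly over the class, $F(z)=Lz^{-\sigma}(1+o(1))$ as $z\to0$. Choose $c\le1/2$ with $F(2c)\ge1$, and recall that $F(1)\le K$. By (11) and Poisson concentration, with exponentially small failure probability, $U_k\ge k$ at $k=\lfloor ct\rfloor$ and $U_k<k$ at $k=\lceil8Kt\rceil$. Since $U_k-k$ is decreasing, this proves the first claim.

For $k\in\{\tau^{1/4},\tau^{1/2}\}$, the same argument gives, with probability $1-O(t^{-3})$,
$$0.98\cdot2^{-\sigma}\le\frac{U_k}{tL(t/k)^\sigma}\le1.02\cdot8^\sigma .$$
Hence $|\log(U_{\tau^{1/4}}/U_{\tau^{1/2}})-\frac\sigma4\log\tau|\le3$. ∎

### 4.3 Upper bound in Theorem 2

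First fix a deterministic $\tau\asymp t$. Choose the parameters as follows, where $a>0$ is a small constant.

| Case | $r$ | $q$ | $p$ |
|---|---|---|---|
| 1. $\beta<\eta-\frac12$ | $a\log\tau$ | $1$ | $1/2$ |
| 2. $\beta\ge\eta-\frac12,\ \eta<1$ | $1$ | $\tau^{-1+1/(2\beta+2-2\eta)}$ | $q/2$ |
| 3. $\beta=\frac12,\ \eta=1$ | $a\log\tau$ | $1$ | $1/r$ |
| 4. $\beta>\frac12,\ \eta=1$ | $1$ | $1$ | $\tau^{-1+1/(2\beta)}$ |

Define $\hat\sigma^{(\tau)}$ by projecting $\hat\sigma_{f^{[r]}}(p,q)$ onto $[\tilde\sigma-12/\log\tau,\ \tilde\sigma+12/\log\tau]$, and then onto $[0,1]$. If any ingredient is undefined, return 0.

When the pilot interval contains σ, these projections do not increase the error, and they make it at most $24/\log\tau$. Since $\log(q/p)\le\log\tau$, it follows from (5), (9) and Lemma 7 that
$$\mathbb E(\hat\sigma^{(\tau)}-\sigma)^2\le C\,\frac{(rpt)^{-2\beta}+\mathbb EZ_p^2+\mathbb EZ_q^2}{\log^2(q/p)}+O(t^{-3}).$$
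We now apply (10) in each case.

1. The bias term is $O((t\log t)^{-2\beta})$. The variances are $O(t^{1-2\eta+3Aa})$, which is negligible if $3Aa<2\eta-1-2\beta$.
2. With $s=qt\asymp t^{1/(2\beta+2-2\eta)}$, the numerator is $O(s^{-2\beta}+s^{2-2\eta}/t)=O(t^{-\beta/(\beta+1-\eta)})$.
3. Here $rpt=t$. If $2Aa<\sigma_-$, the numerator is $O(1/t)$. Also $\log(q/p)\sim\log\log t$.
4. The numerator is $O(1/t)$, and $\log(q/p)\asymp\log t$.

To remove knowledge of $t$, use $\hat\sigma^{(\hat t)}$. By Lemma 7,
$$\mathbb E(\hat\sigma^{(\hat t)}-\sigma)^2\le\sum_{\tau=2^i\in[ct,Ct]}\mathbb E(\hat\sigma^{(\tau)}-\sigma)^2+O(t^{-3}).\tag{12}$$
The sum has a bounded number of terms. ∎

### 4.4 Upper bounds in Theorem 3

Condition (R) implies (N$_1$) with constant $4K^2$. To see this, use (R) when $\mu\le1$ and $\|W_x\|_2^2\le\mu(x)$ otherwise.

Take $f=f^{[r]}$, $p\in\{1/2,1\}$ and $S=rpt$. By (R),
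$$\kappa=\Big(\int S\mu\,Q'(S\mu)\Big)h+\kappa_1,\qquad\|\kappa_1\|_2\le KS\int\mu^{1+\sigma/2}|Q'(S\mu)|\le CS^{\sigma/2}.$$
By (7)–(9), the coefficient of $h$ equals $(\sigma+O(S^{-\beta}))\,\mathbb ET_f(p)/t$. Combining this with (2) gives
$$Z_p=\frac{\sigma I(h)}t+Y_p,\qquad\mathbb EY_p^2\le C\big(t^{-1}(rt)^{-2\beta}+e^{2Ar}t^{-1-\sigma}\big).$$
The leading fluctuation does not depend on $p$, so it cancels: $Z_1-Z_{1/2}=Y_1-Y_{1/2}$.

Since $h\ge0$, for $\lambda>0$ we have
$$\mathbb Ee^{-\lambda I(h)}=\exp\Big(t\int(e^{-\lambda h}-1+\lambda h)\Big)\le e^{t\lambda^2K^2/2}.$$
Hence $\mathbb P(I(h)<-t/4)\le e^{-ct}$, and
$$\mathbb P(\mathcal E^c)\le e^{-ct}+16\big(\mathbb EY_1^2+\mathbb EY_{1/2}^2\big).$$
The first part of (5), together with (9), now yields
$$\mathbb E\big(\hat\sigma_{f^{[r]}}(1/2,1)-\sigma\big)^2\le C\big((rt)^{-2\beta}+e^{2Ar}t^{-1-\sigma}\big).$$

Taking $r=1$ proves the bound for $\hat\sigma^\dagger$, and with it the case $2\beta\ge1+\sigma_-$. If $2\beta<1+\sigma_-$, take $r=a\log\tau$ with $2Aa<1+\sigma_--2\beta$, and use (12). ∎

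## 5. Lower bounds

We use Le Cam's two-point bound [9, Chapter 2]. If two graphons in a class have tail indices differing by δ, and the laws of $G_t$ are within total variation distance $1/2$, then the minimax risk is at least $\delta^2/16$.

We also use two standard bounds for Poisson processes with finite intensity measures $m_0,m_1$:
$$\mathrm{TV}\le\int|dm_1-dm_0|,\qquad\mathrm{TV}^2\le\int\Big(\frac{dm_1}{dm_0}-1\Big)^2dm_0.\tag{13}$$
The first follows by coupling. The second, for $m_1\ll m_0$, follows because the Hellinger affinity equals $\exp(-\frac12\int(\sqrt{dm_1}-\sqrt{dm_0})^2)$.

### 5.1 The common design

We describe graphons on other type spaces. Each can be transferred to $\mathbb R_+$ with Lebesgue measure, replacing atoms by intervals. Throughout this section $\sigma=\sigma_-$, $t$ is large, and constants do not depend on $K$.

There are two kinds of types.

- *Hubs* have total measure 1 and are all joined to one another. Every hub has $\mu\ge1$, so $\|W_x\|_2^2\le\mu\le\mu^{2\eta}$.
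- *Leaves* are joined only to hubs. They are indexed by $z\in(0,1)$, with measure $\rho(dz)=\sigma z^{-1-\sigma}dz$.

In all our constructions the integral of μ over the leaves is bounded, and hence so is $\|W\|_1$.

Under hypothesis 0, leaf $z$ has marginal $z$. Then $F(w)=w^{-\sigma}$ for $0<w<1$.

For hypothesis 1 we change the exponent below a threshold, as in [5]. Leaf $z$ will have marginal $z\psi(z)$, where
$$\psi(z)=\max\{1,(z_0/z)^\epsilon\},\qquad z_0\le\tfrac12,\qquad\epsilon\le z_0^\beta,\qquad\epsilon\to0.\tag{14}$$
Put $\sigma_1=\sigma/(1-\epsilon)$ and $L_1=z_0^{\sigma_1-\sigma}$. For small ε we have $\sigma\epsilon\le\sigma_1-\sigma\le\epsilon$, $\sigma_1\le\sigma_+$ and $e^{-1/\beta}\le L_1\le1$.

Inverting $z\psi(z)$ shows that $F(w)=L_1w^{-\sigma_1}$ for $w\le z_0$. For $z_0<w<1$ we have $F(w)=w^{-\sigma}$, and
$$0\le F(w)-L_1w^{-\sigma_1}\le w^{-\sigma}\epsilon\log(w/z_0)\le\beta^{-1}w^{\beta-\sigma_1}.$$
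Thus both hypotheses satisfy (H$_\beta$) with $B=0$ for large $K$. If their laws are within total variation distance $1/2$, the minimax risk is at least $c\epsilon^2$.

### 5.2 The bound $t^{-\beta/(\beta+1-\eta)}$ for $\eta<1$

Let $\gamma=2-2\eta\in(0,1]$. Index the hubs by $y\in(0,1)$. Under both hypotheses, join leaf $z$ to hub $y$ with probability
$$z^{1-\gamma}\,\mathbf 1\{y\le z^\gamma\}.$$
Under hypothesis 0 the hub measure is uniform. Under hypothesis 1 it has distribution function $y\max\{1,(y_0/y)^\theta\}$, where $y_0=z_0^\gamma$ and $\theta=\epsilon/\gamma$.

The leaf marginals are $z$ and $z\psi(z)$, as required. In both cases $\mu(z)\ge z$, so
$$\|W_z\|_2^2=z^{1-\gamma}\mu(z)\le\mu(z)^{2\eta}.$$
Both graphons therefore belong to $\mathcal W(\beta,\eta)$.

The hypotheses differ only in the intensity of the hubs. By (13),
$$\mathrm{TV}^2\le t\int_0^{y_0}\big((1-\theta)(y/y_0)^{-\theta}-1\big)^2dy=\frac{ty_0\theta^2}{1-2\theta}.$$
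Take $\epsilon=z_0^\beta$ and $z_0=ct^{-1/(2\beta+\gamma)}$, with $c$ small. Then $\mathrm{TV}\le1/2$ and $\epsilon^2\asymp t^{-\beta/(\beta+1-\eta)}$. ∎

### 5.3 The three rates with logarithms

We combine a small change in the hub proportions with moment matching for the leaves of smallest marginal. Moment matching is a standard way to make Poisson mixtures indistinguishable; see Wu and Yang [10].

Put
$$n=\lceil3\log t\rceil,\qquad z_*=\frac1{32tn},\qquad\theta=\frac1{4\sqrt t}.$$

**Proposition 8.** *Suppose that (14) holds, and that $0<z_1\le\min(z_0,z_*)$ satisfies*
$$\epsilon\log(z_0/z_1)\le\theta/2,\qquad\epsilon z_1^{1-\sigma}\le z_*^{1+\beta-\sigma}.\tag{15}$$
*Then, for large $K$, $R_t(\mathcal W(\beta,\eta))\ge c\epsilon^2$ for every $\eta\in[1/2,1]$. If $z_0=z_1$, the same bound holds for $\mathcal R(\beta)$.*

*Proof.* **Step 1: two hub classes.** There are two classes of hubs, $+$ and $-$. Their masses are $1/2,1/2$ under hypothesis 0 and $(1\pm\theta)/2$ under hypothesis 1.

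A leaf with *weight* $w$ and *profile* $\phi\in[0,1]$ is joined to a hub of class $\pm$ with probability $w(1\pm\phi)$. Its marginal is $w$ under hypothesis 0 and $w(1+\theta\phi)$ under hypothesis 1.

Under both hypotheses, give leaf $z$ the profile
$$\phi(z)=\frac{\psi(\max(z,z_1))-1}\theta .$$
This lies in $[0,1]$ by (15). Give leaf $z$ the weight $z$, except that under hypothesis 1 a leaf $z\le z_1$ has weight
$$w_1(z)=z(z_1/z)^\epsilon\le z_1 .$$
The marginals are then $z$ and $z\psi(z)$. All connection probabilities are at most 1, because $\phi(z)=0$ for $z\ge z_0$ and $z_0\le1/2$.

**Step 2: matching moments.** For a polynomial $P$, define
$$\Lambda(P)=\int_0^{z_1}\big(P(w_1(z))-P(z)\big)\rho(dz).$$
Then $|\Lambda(P)|\le D\sup_{[0,z_*]}|P'|$, where, by (15),
$$D=\int_0^{z_1}(w_1(z)-z)\,\rho(dz)\le C\epsilon z_1^{1-\sigma}\le Cz_*^{1+\beta-\sigma}.$$

Let $\mathcal U=\{2,3\}\cup\{1^2,2^2,\dots,n^2\}$, and let $(P_u)_{u\in\mathcal U}$ be the Lagrange basis for these nodes. Note that $\sum_{u\in\mathcal U}1/u\le3$. The identity
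$$\prod_{i\le n,\ i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2(n!)^2}{(n-j)!\,(n+j)!}\le2$$
gives $|P_{j^2}(0)|\le12/(|j^2-2|\,|j^2-3|)$. The values $P_2(0)$ and $P_3(0)$ are bounded uniformly in $n$, because $\prod_i|1-u/i^2|^{-1}$ converges for $u=2,3$. Thus $|P_u(0)|\le Cu^{-2}$ for all $u\in\mathcal U$.

Since $P_u(x)=P_u(0)\prod_{u'\ne u}(1-x/u')$, we also have $\sup_{[0,1]}|P_u'|\le Cu^{-2}$. Set $a_u=\Lambda(P_u(\cdot/z_*))$. Then
$$|a_u|\le\frac{CD}{z_*u^2},\qquad\Lambda(P)=\sum_ua_uP(z_*u)\quad\text{whenever }\deg P\le n.\tag{16}$$
In particular, $\sum_ua_u=\Lambda(1)=0$.

For each $u\in\mathcal U$, add a leaf type with weight $z_*u$ and profile $\phi(z_1)$. Give it mass $\max(a_u,0)$ under hypothesis 0 and $\max(-a_u,0)$ under hypothesis 1. These weights are at most $\bar z:=n^2z_*=o(1)$.

Both hypotheses receive the same total mass, which is at most
$$CD/z_*=O(z_*^{\beta-\sigma})=o\big(\rho((z_*,2z_*))\big).$$
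From both hypotheses, delete the same set of original leaves in $(z_*,2z_*)$, of exactly that mass.

**Step 3: membership in the class.** Every added or deleted leaf has marginal between its weight and twice its weight. Therefore $F(w)$ is unchanged for $w<z_*$. For $z_*\le w<1$ it changes by at most
$$\sum_{u>w/(2z_*)}|a_u|+\frac{CD}{z_*}\mathbf 1\{w<4z_*\}\le\frac{CD}w\le Cw^{\beta-\sigma}\le Cw^{\beta-\sigma_1}.$$
So (H$_\beta$) still holds under both hypotheses, with $B=0$.

Every leaf satisfies $\|W_x\|_2^2\le4\mu(x)^2\le4\mu(x)^{2\eta}$, so (N$_\eta$) holds.

If $z_0=z_1$, all profiles vanish. Let $h$ be the indicator of the hubs. Then $W_x=\mu(x)h$ for every leaf. For a hub, $\|W_x-\mu h\|_2\le\sqrt\mu+\mu\le2\mu$, and $\mu\ge1$. Hence (R) holds.

**Step 4: indistinguishability.** By (13), the hub processes are within total variation distance $\theta\sqrt t=1/4$. Condition on a common hub configuration with $N$ hubs. Under either hypothesis $N\sim\mathrm{Poi}(t)$.

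The remaining original leaves with $z>z_1$ have the same conditional law under both hypotheses. All other leaves have profile $\phi(z_1)$. Let $\omega_0,\omega_1$ be their weight measures under the two hypotheses, and put
$$m_k=\int w^k\,d(\omega_1-\omega_0)=\Lambda(w^k)-\sum_ua_u(z_*u)^k\qquad(k\ge1).$$
By (16), $m_k=0$ for $k\le n$, and $|m_k|\le CkD\bar z^{k-1}$ for all $k$.

For each nonempty set $J$ of hubs, count these leaves with neighbourhood exactly $J$. These counts determine their contribution to the graph. They are independent Poisson variables with means $t\int\pi_J\,d\omega_i$, where
$$\pi_J(w)=\prod_{j\in J}c_jw\prod_{j\notin J}(1-c_jw),\qquad c_j=1\pm\phi(z_1)\in[0,2].$$
The absolute values of the coefficients of $w^k$ in $\pi_J$, summed over $J$, are at most the coefficient of $w^k$ in $\prod_j(1+2c_jw)$. That coefficient is at most $4^k\binom Nk$.

Use the first bound in (13), together with $\mathbb E\binom Nk=t^k/k!$ and $4t\bar z=n/8$. The expected conditional total variation distance is at most
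$$t\sum_{k>n}\frac{(4t)^k}{k!}|m_k|\le CDt^2\sum_{j\ge n}\frac{(n/8)^j}{j!}\le CDt^2e^{-n}=o(1).$$
The laws of $G_t$ are therefore within distance $1/4+o(1)$. ∎

We apply Proposition 8 three times. In each case (14) and (15) follow by substitution.

- **Any β.** Take $z_0=z_1=z_*$ and $\epsilon=z_*^\beta$. This gives the lower bound $c(t\log t)^{-2\beta}$ for both $\mathcal W(\beta,\eta)$ and $\mathcal R(\beta)$.
- **$\beta=1/2$.** Take $z_0=1/t$, $z_1=z_*(tz_*)^{1/(2-2\sigma)}$ and $\epsilon=\theta/(2\log(z_0/z_1))\le t^{-1/2}$. Since $\log(z_0/z_1)\asymp\log\log t$, this gives $ct^{-1}(\log\log t)^{-2}$.
- **$\beta>1/2$.** Take $z_0=1/2$, $z_1=z_*^{1+\beta/(1-\sigma)}$ and $\epsilon=\theta/(2\log(z_0/z_1))$. Since $\log(z_0/z_1)\asymp\log t$, this gives $ct^{-1}(\log t)^{-2}$.

Together with §4.3 and §5.2, this proves Theorem 2.

### 5.4 The bound $t^{-1-\sigma_-}$

Use a single hub class, and join leaf $z$ to each hub with probability $z$. Condition (R) holds as in Step 3 above.

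Hypothesis 0 has leaf measure ρ. Hypothesis 1 has leaf measure $\varrho\,d\rho$, where $\epsilon=ct^{-(1+\sigma)/2}$ and
$$\varrho(z)=\begin{cases}(1+\epsilon/\sigma)(tz)^{-\epsilon},&z\le1/2,\\ c_t,&z>1/2.\end{cases}$$
Define $c_t$ by $1+c_t(2^\sigma-1)=t^{-\epsilon}2^{\sigma+\epsilon}$, so that $c_t=1+O(\epsilon\log t)$.

Under hypothesis 1, $F(z)=t^{-\epsilon}z^{-\sigma-\epsilon}$ for $z\le1/2$, and $F$ is bounded on $[1/2,1)$. Since $t^{-\epsilon}\to1$, both graphons lie in $\mathcal R(\beta)$ with $B=0$ for large $K$. Their tail indices differ by ε.

Given $N$ hubs, the non-isolated leaves form a Poisson process. Its intensity is $t(1-(1-z)^N)$ times the leaf measure. The graph is generated from this process in the same way under both hypotheses. By (13) and Jensen's inequality,
$$\mathrm{TV}^2\le t\int_0^1(1-e^{-tz})(\varrho(z)-1)^2\rho(dz).$$
Substituting $u=tz$ on $(0,1/2]$ bounds this by
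$$Ct^{1+\sigma}\epsilon^2\int_0^\infty\min(1,u)(1+|\log u|)^2\max(1,u^{-2\epsilon})\,\frac{du}{u^{1+\sigma}}+Ct\epsilon^2\log^2t .$$
The integral is bounded for $\epsilon\le(1-\sigma)/4$, and the last term tends to 0. For small $c$ we get $\mathrm{TV}\le1/2$.

Together with §4.4 and §5.3, this proves Theorem 3. ∎

## 6. Proof of Corollary 4

Since $t^{-2}\le t^{-1-\sigma}$ for $t\ge1$, it suffices to show that each example lies in $\mathcal R(1)$ for some $K$.

**Separable.** Let $W(x,y)=(1+x)^{-1/\sigma}(1+y)^{-1/\sigma}$. Then $\mu(x)=c(1+x)^{-1/\sigma}$, so $F(z)=(c/z)^\sigma-1$ for $z<c$. Also $W_x=\mu(x)h$ exactly, with $h(y)=c^{-1}(1+y)^{-1/\sigma}$.

**Non-separable.** Let $W(x,y)=(1+x+y)^{-1-1/\sigma}$. Then μ and $F$ have the same form as in the separable case. Moreover $\|W_x\|_2=C(1+x)^{-1/\sigma-1/2}=C'\mu(x)^{1+\sigma/2}$. So (R) holds with $h=0$.

**Generalized gamma.** The types $w>0$ have measure $w^{-1-\sigma}e^{-\lambda w}dw/\Gamma(1-\sigma)$, with $\lambda>0$, and $W(w,w')=1-e^{-2ww'}$. As $w\to0$,
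$$\mu(w)=\frac{(\lambda+2w)^\sigma-\lambda^\sigma}\sigma=cw+O(w^2),\qquad c=2\lambda^{\sigma-1}.$$
The measure of $(w,\infty)$ is
$$\frac{w^{-\sigma}}{\sigma\Gamma(1-\sigma)}-\frac{\lambda^\sigma}\sigma+O(w^{1-\sigma}).$$
These two expansions give (H$_1$).

Take $h(w')=2w'/c$. Since $|W(w,w')-2ww'|\le2w^2w'^2$, we have $\|W_w-\mu(w)h\|_2=O(\mu(w)^2)$ when $\mu(w)\le1$. When $\mu(w)>1$, this norm is at most $\sqrt{\mu(w)}+\|h\|_2\,\mu(w)$. Hence (R) holds. ∎
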